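\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\proof{\par\noindent{\bf Proof:\ }}
\newcommand\qed{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
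\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Ell-reg automorphisms and quantum groups\\ below the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be a simply-laced simple Lie algebra, and let $m$ be the order of an inner automorphism for which Reeder's inequality for Thomae's function is an equality. We determine the semisimplification of the category of tilting modules for the quantum group of $\fg$ at $q=e^{\pi i/m}$. It is the representation category of a symplectic group or of a symmetric group. For example, $E_8$ gives $\Sp_8$ when $m=2$ and $S_5$ when $m=6$. We apply this to zero weight spaces and to link invariants, and we match the groups with centralizers of nilpotent elements.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $m\ge2$ and put $q=e^{\pi i/m}$. The matrix $\mathrm{diag}(q,q^{-1})$ acts on the $n$-dimensional irreducible representation of $\mathrm{SL}_2$ with trace
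\[[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\]
which vanishes exactly when $m$ divides $n$. If $m=2$, the Coxeter number of $\mathrm{SL}_2$, these traces are $1,0,-1,0,\dots$.

Now let $G$ be a simply connected simple complex group of type $A$, $D$ or $E$, with Lie algebra $\fg$, root system $R$, Weyl group $W$ and Coxeter number $h$. The analogue of our matrix is $\theta=\exp(2\pi i\rho/m)$, where $\rho$ is half the sum of the positive roots. Kostant \cite{kostant} proved that for $m=h$ every irreducible character of $G$ takes the value $0$ or $\pm1$ at $\theta$.

Character values at $\theta$ are dimensions in a tensor category. Let $U_q$ be Lusztig's quantum group of $\fg$. An indecomposable tilting module for $U_q$ is {\bf negligible} if its character vanishes at $\theta$. Discarding the negligible modules leaves a semisimple ribbon category $\cS_m$, the {\it semisimplification} of the category of tilting modules. For $m\ge h$ this is the Verlinde category of level $m-h$ \cite{ap}. In particular $\cS_h$ is the category of vector spaces, which is a categorical form of Kostant's theorem. For $m<h$ the fundamental alcove has no interior weights, and that description breaks down.

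Reeder's theorem on Thomae's function \cite{thomae} singles out certain integers $m\le h$. An automorphism $\sigma$ of $\fg$ is {\bf ell-reg} if it normalizes a Cartan subalgebra in which it fixes no nonzero vector, and $\la\sigma\ra$ permutes the corresponding roots freely. The theorem says that every automorphism $\sigma$ of finite order satisfies
\begin{equation}\label{thomae}
\dim\fg^\sigma\ \ge\ |R|/\mathrm{order}(\sigma),
\end{equation}
with equality exactly when $\sigma$ is ell-reg. We call $m$ an {\bf ell-reg number} if it is the order of an inner ell-reg automorphism. For such $m$, Reeder \cite{weyl} used \eqref{thomae} to extend Kostant's theorem: each irreducible character value at $\theta$ is zero or an explicit product.

In this paper we find the category behind these values. If $F$ is an algebraic group and $z\in F$ is central with $z^2=1$, let $\Rep(F,z)$ be the category of representations of $F$ in which the $(-1)$-eigenspace of $z$ is declared odd. The dimension of an object is then the trace of $z$. Write $T(\lam)$ for the indecomposable tilting module of highest weight $\lam$, and number the fundamental weights $\om_i$ as in Bourbaki.

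\begin{thm}\label{main}
Let $\fg$ be simple and simply-laced, and let $m$ be an ell-reg number. Then the braiding of $\cS_m$ is symmetric and
\[\cS_m\simeq\Rep(F,z),\]
where $F$ is given by the table below, $z=-1$ if $F$ is symplectic, and $z=1$ if $F$ is finite. When $F\ne1$, the listed module $T(\lam)$ becomes the standard representation of $\Sp_{2\kappa}$ or the reflection representation of $S_j$.
\end{thm}
\[
\begin{array}[t]{c|c|c|c}
\fg&m&F&\lam\\ \hline
A_{n-1}&n&1&\\ \hline
D_n&2n/k,\ \ k\mid n\text{ even}&\Sp_{k-2}&\om_m\\
&(2n-2)/k,\ \ k\mid n-1\text{ odd}&\Sp_{k-1}&\om_m\\ \hline
E_6&12,\ 9&1&\\
&6&S_2&\om_2\\
&3&\Sp_2&\om_2\\ \hline
E_7&18,\ 14&1&\\
&6&S_3&\om_1\\
&2&\Sp_6&\om_1
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
E_8:\ m&30,24,20&15&12&10&8&6&5&4&3&2\\ \hline
F&1&S_2&S_2&S_3&\Sp_2&S_5&\Sp_2&\Sp_4&\Sp_4&\Sp_8\\
\lam&&\om_8&\om_1&\om_8&\om_2&\om_8&\om_8&\om_1&\om_8&\om_8
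\end{array}
\]
Here $\Sp_0=1$. The values of $m$ are all the ell-reg numbers \cite{rlyg}.

The closest earlier result is that of Brundan, Entova-Aizenbud, Etingof and Ostrik \cite{beeo}, who found the semisimplification for $\mathrm{GL}_n$ in all characteristics and at roots of unity. Bodish and Tubbenhauer \cite{bt} treated orthogonal groups in positive characteristic. We know of no earlier determination in type $E$ for $m<h$. Above the Coxeter number, Ostrik \cite{ostrik} related tensor ideals of tilting modules to Kazhdan--Lusztig cells. Bezrukavnikov \cite{bez}, following Lusztig, related cells to centralizers of nilpotent elements. Section \ref{orbits} shows that our answer has the shape suggested by that work, but our proof uses neither cells nor a character formula for tilting modules.

The symmetry of the braiding is deduced uniformly from the equality case of \eqref{thomae}. The group $F$ is then identified type by type, in sections \ref{proof} and \ref{exceptional}. We do not treat other values of $m$, or Lie algebras with two root lengths.

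\section{Applications}

Let $m$ be an ell-reg number. Write $Q\subset P$ for the root and weight lattices, and $\chi_\lam$ for the character of the irreducible $G$-module $V_\lam$.

\subsection{Characters and zero weight spaces}

The characters of the modules $T(\lam)$ form a basis of the character ring $R(G)$. So Theorem \ref{main} gives a surjective ring homomorphism
\[\pi:R(G)\longrightarrow R(F),\]
sending each basis element to an irreducible character or to zero.

\begin{cor}
Let $w\in W$ be induced by an inner ell-reg automorphism of order $m$, and let $V_\lam^0$ be the zero weight space of $V_\lam$.
\begin{itemize}
\item[(a)] We have $\tr(w,V_\lam^0)=\pi(\chi_\lam)(z)$.
\item[(b)] There is an injection $f\mapsto t_f$, from semisimple classes of $F$ to semisimple classes of $G$, with $t_1=\theta$ and $\chi(t_f)=\pi(\chi)(zf)$ for all $\chi\in R(G)$.
\item[(c)] If $\lam+\rho\notin W\rho+mQ$, then $\chi_\lam(t_f)=0$ for every $f$.
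\end{itemize}
\end{cor}
\proof
Every lift of $w$ is conjugate to $\theta$ (see the proof of Lemma \ref{sym}), and $w$ fixes no nonzero weight. So both sides of (a) equal $\chi_\lam(\theta)$. Part (b) follows from the surjectivity of $\pi$.

For (c), the linkage principle \cite{linkage} writes $\chi_\lam$ as a combination of characters of tilting modules whose Weyl factors $\Delta(\mu)$ all satisfy $\mu+\rho\in W(\lam+\rho)+mQ$. These modules are negligible by Lemma \ref{sym}(a).
\qed

Thus the vanishing found by Kostant and Reeder at the point $\theta$ persists along a family of classes whose dimension is the rank of $F$. For classical groups, vanishing along cosets of tori was found by Littlewood, Prasad \cite{prasad} and Ayyer--Kumari \cite{ayk}.

\subsection{Link invariants and tensor powers}

\begin{cor}
Let $L$ be a framed link with components coloured by $V_{\lam_1},\dots,V_{\lam_k}$. At $q=e^{\pi i/m}$, its quantum $\fg$-invariant equals $\prod_i\chi_{\lam_i}(\theta)$.
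\end{cor}
\proof
The invariant is additive on short exact sequences in each colour, so we may replace the Weyl modules by tilting modules. It can then be computed in $\cS_m$. There the braiding is symmetric and the twist is trivial, so $L$ has the same invariant as an unlink.
\qed

Theorem \ref{main} also counts the non-negligible summands of tensor products. For $E_8$ and $m=6$, the number of trivial direct summands in the $n$-th tensor power of the $248$-dimensional module is
\[\tfrac1{120}\bigl(4^n+10\cdot2^n+20+44(-1)^n\bigr)\qquad(n\ge1).\]

\subsection{Nilpotent orbits and adjoint Swan conductors}\label{orbits}

Reeder and Yu \cite{ry} predicted that the parameter of an epipelagic representation of depth $1/m$ has adjoint Swan conductor $|R|/m$. Yun \cite{yun} globalized these representations to local systems on $\mathbb P^1-\{0,\infty\}$. He identified their unipotent monodromy $u_m$ at $0$ with the image of the class of $w$ under Lusztig's map \cite{lusztig:map}. The centralizer of $u_m$ has dimension $|R|/m$.

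For $m=h$ the class $u_m$ is regular. In the two rows of type $D_n$, it has Jordan type $(m+1,m^{k-2},m-1)$ and $(m+1,m^{k-1},1)$. The remaining classes are these:
\[
\begin{array}{c|l}
E_6&9:E_6(a_1),\quad 6:E_6(a_3),\quad 3:2A_2+A_1\\ \hline
E_7&14:E_7(a_1),\quad 6:E_7(a_5),\quad 2:4A_1\\ \hline
E_8&24:E_8(a_1),\quad 20:E_8(a_2),\quad 15:E_8(a_4),\quad 12:E_8(a_5),\\
&10:E_8(a_6),\quad 8:A_7,\quad 6:E_8(a_7),\quad 5:A_4+A_3,\\
&4:2A_3,\quad 3:2A_2+2A_1,\quad 2:4A_1
\end{array}
\]
Comparison with \cite[\S13.1]{carter} shows that $F$ always has the same Lie algebra and component group as the reductive centralizer of $u_m$ in the adjoint group. We have no uniform proof of this, and it is not used below.

\section{Proof of Theorem 1}\label{proof}

\subsection{Tilting modules}

Normalize the inner product so that roots have square length $2$. Put
\[\zeta=q^2,\qquad c(\lam)=\tfrac12(\lam,\lam+2\rho).\]
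Extend $\chi_\lam$ to all $\lam\in P$ by $\chi_{w(\lam+\rho)-\rho}=\sgn(w)\chi_\lam$.

For dominant $\lam$, the Weyl module $\Delta(\lam)$ and the dual Weyl module $\nabla(\lam)$ have character $\chi_\lam$. The simple head of $\Delta(\lam)$ is $L(\lam)$, and $\one$ is the trivial module. A module is tilting if it has both a $\Delta$-filtration and a $\nabla$-filtration. We use the following standard facts, which need no lower bound on $m$ \cite{ap,linkage,kaneda,lusztig:book}.

\begin{itemize}
\item[(T1)] We have $\Ext^1(\Delta(\lam),\nabla(\mu))=0$, and $\Hom(\Delta(\lam),\nabla(\mu))$ has dimension $\delta_{\lam\mu}$. A module $M$ has a $\nabla$-filtration if and only if $\Ext^1(\Delta(\mu),M)=0$ for all $\mu$. The module $T(\lam)$ contains $\Delta(\lam)$, and its other Weyl factors have lower highest weight.
\item[(T2)] Tensor products, duals, and restrictions to Levi subalgebras of tilting modules are tilting.
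\item[(T3)] The category is ribbon. The categorical dimension is $\dim M=(\ch M)(\theta)$, and the twist acts on $\Delta(\lam)$ by $\zeta^{c(\lam)}$.
\item[(T4)] (Jantzen's sum formula; see \cite{apw,ak}.) There is a filtration $\Delta(\lam)\supset\Delta^1\supset\Delta^2\supset\cdots$ with $\Delta(\lam)/\Delta^1=L(\lam)$ and
\[
\Sigma(\lam):=\sum_{i>0}\ch\Delta^i=\sum_{\al>0}\ \sum_{\substack{0<b<(\lam+\rho,\al)\\ m\mid b}}\chi_{\lam-((\lam+\rho,\al)-b)\al}.
\]
\item[(T5)] In type $A_{m-2}$, the non-negligible $T(\lam)$ are the trivial and fundamental modules, and they are invertible in the semisimplification.
\end{itemize}

Write $\cS=\cS_m$. The quotient functor to $\cS$ is a ribbon tensor functor, and it preserves dimensions \cite{eo}. Let $X(\lam)$ be the image of $T(\lam)$, and put
\[X_i=X(\om_i),\qquad\Lambda=\{\lam:\ \dim T(\lam)\ne0\}.\]
The $X(\lam)$ with $\lam\in\Lambda$ are the distinct simple objects of $\cS$, and the other $X(\lam)$ are zero. We write $\la X\ra$ for the category of direct sums of summands of tensor powers of $X$. We say that $X$ {\it generates} if $\la X\ra=\cS$.

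We also use two theorems of Deligne on semisimple rigid symmetric tensor categories over $\bc$.
\begin{itemize}
\item[(D1)] If there are finitely many simple objects, the category is $\Rep(F,z)$ with $F$ finite \cite{deligne02}.
\item[(D2)] If the category is generated by one self-dual object and all dimensions are nonnegative integers, it is $\Rep(F,1)$ for an algebraic group $F$ \cite[Thm.~7.1]{deligne90}.
\end{itemize}

From now on $m$ is an ell-reg number. The inner ell-reg automorphisms of order $m$ form one conjugacy class, that of $\Ad\theta$. On the Cartan subalgebra in the definition, they have eigenvalues $\zeta^{e_i}$, where the $e_i$ are the exponents of $\fg$ \cite{rlyg,springer}. Since the roots are permuted freely,
\begin{equation}\label{adtrace}
\tr(\theta^j,\fg)=\sum_i\zeta^{je_i}\qquad\text{if }m\nmid j.
\end{equation}

\subsection{Symmetry}

Part (a) of the next lemma is Reeder's \cite[\S2.1]{thomae}.

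\begin{lemma}\label{sym}
\begin{itemize}
\item[(a)] If $\chi_\mu(\theta)\ne0$, then $\mu+\rho\in W\rho+mQ$. Hence $\mu\in Q$ and $c(\mu)\in m\bz$.
\item[(b)] If $\lam\in\Lambda$, then $\lam\in Q$ and $c(\lam)\in m\bz$. The twist of $\cS$ is trivial and its braiding is symmetric.
\item[(c)] If $X(\lam)$ is nonzero and self-dual, its invariant pairing is symmetric.
\end{itemize}
\end{lemma}
\proof
(a) By Weyl's formula, $\chi_\mu(\theta)$ is the limit at $q$ of
\[\prod_{\al>0}[(\mu+\rho,\al)]\big/[(\rho,\al)].\]
If this is nonzero, the numerator and denominator have equally many vanishing factors. So $\sigma=\exp(2\pi i(\mu+\rho)/m)$ satisfies $\dim\fg^\sigma=\dim\fg^\theta=|R|/m$. The order of $\Ad\sigma$ divides $m$. By \eqref{thomae} that order is $m$ and $\Ad\sigma$ is ell-reg, so $\Ad\sigma$ is conjugate to $\Ad\theta$.

Now $\theta$ normalizes a maximal torus $T'$ with finitely many fixed points, so $x\mapsto x\theta x^{-1}\theta^{-1}$ maps $T'$ onto $T'$. Hence $\theta$ is conjugate to each of its central translates, and $\sigma$ is conjugate to $\theta$ in $G$. This means $\mu+\rho=w\rho+m\beta$ with $\beta\in Q$. Then
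\[c(\mu)=m(w\rho,\beta)+\tfrac12m^2(\beta,\beta)\in m\bz.\]

(b) Some Weyl factor $\Delta(\mu)$ of $T(\lam)$ has nonzero dimension, and $\lam-\mu\in Q$. The twist has only one eigenvalue on the indecomposable module $T(\lam)$, so $\zeta^{c(\lam)}=\zeta^{c(\mu)}=1$. Thus the twist is trivial on $\cS$. The square of the braiding on $X\otimes Y$ is the twist of $X\otimes Y$ divided by those of $X$ and $Y$, so it is trivial too.

(c) The space $\Hom(T(\lam)^{\otimes2},\one)$ is isomorphic to the local ring $\End T(\lam)$. A pairing is degenerate exactly when it vanishes on the highest and lowest weight vectors. So restriction identifies the line $\Hom(X(\lam)^{\otimes2},\one)$ with the line
\[\Hom(\Delta(\lam)^{\otimes2},\one)=\Hom(\Delta(\lam),\nabla(\lam)).\]
The latter is specialized from generic $q$, where the braiding acts on it by $(-1)^{2(\lam,\rho)}q^{-2c(\lam)}$. By (b), this is $1$.
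\qed

\subsection{Preliminary reductions}

The first two lemmas bound $\Lambda$ from above.

\begin{lemma}\label{ideal}
The objects $X_i$ together generate $\cS$. If $\lam,\mu$ are dominant and $\lam+\mu\in\Lambda$, then $\lam,\mu\in\Lambda$ and $(\lam,\mu)\in m\bz$.
\end{lemma}
\proof
The module $T(\lam+\mu)$ is a summand of $T(\lam)\otimes T(\mu)$. Also $c(\lam+\mu)=c(\lam)+c(\mu)+(\lam,\mu)$, so Lemma \ref{sym}(b) applies.
\qed

For a set $J$ of simple roots, let $T_J(\nu)$ denote the indecomposable tilting modules of the corresponding Levi subalgebra. Let $w_J$ be the longest element of its Weyl group.

\begin{lemma}\label{levi}
Let $J$ be connected, and let $\lam,\mu$ be dominant weights whose restrictions to $J$ are the highest weights of dual minuscule modules $V,V^*$. Put $\nu=\lam+w_J\mu$. Then $T(\nu)$ is a summand of $T(\lam)\otimes T(\mu)$ if and only if $\dim V\ne0$.
\end{lemma}
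\proof
We use Donkin's truncation \cite{donkin}. On modules with all weights $\le\lam+\mu$, take the sum of the weight spaces for weights in $\lam+\mu-\bz J$. This functor is exact, and it sends Weyl and dual Weyl modules to their analogues for the Levi subalgebra or to zero. By (T1) it is surjective on homomorphisms between tilting modules. So it sends $T(\xi)$ to $T_J(\xi)$ if $\xi\in\lam+\mu-\bz J$, and to zero otherwise.

It sends $T(\lam)\otimes T(\mu)$ to $V\otimes V^*$, up to a character of the centre. The weight $\nu$ is orthogonal to $J$, so $T_J(\nu)$ is one-dimensional. Finally, $\one$ is a summand of $V\otimes V^*$ exactly when $\dim V\ne0$.
\qed

We only apply this to the standard module of $A_{j-1}$, with $\dim V=[j]$, and the vector module of $D_j$, with $\dim V=[j](q^{j-1}+q^{1-j})$.

\begin{lemma}\label{jantzen}
Suppose $\lam\ne0$ and $\Sigma(\lam)=b\,\chi_0$. Then the Weyl factors of $T(\lam)$ are $\Delta(\lam)$ and $a$ copies of $\one$, where $a\le b$, and $a>0$ if $b>0$.
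\end{lemma}
\proof
By (T1) and (T4), the radical of $\Delta(\lam)$ is $\one^{a'}$ with $a'\le b$, and $a'>0$ if $b>0$. Dually $\nabla(\lam)/L(\lam)=\one^{a'}$. Since $\one=\nabla(0)$, (T1) gives an injection
\[\Ext^1(\Delta(\mu),\Delta(\lam))\hookrightarrow\Ext^1(\Delta(\mu),L(\lam)),\]
and the right side is a quotient of $\Hom(\Delta(\mu),\one^{a'})$. So the left side vanishes for $\mu\ne0$, and has dimension at most $a'$ for $\mu=0$. The universal extension of trivial modules by $\Delta(\lam)$ is therefore tilting, and $a\le a'$. If $a=0$, then $\Delta(\lam)$ is tilting, hence simple, so $b=0$.
\qed

The next lemma bounds $\cS$ from below. Call $J$ {\bf good} if each component of $J$ either has type $A_{m-2}$ or has the category of vector spaces as its semisimplification at $q$. For good $J$, the non-negligible modules $T_J(\nu)$ are invertible in the semisimplification, by (T5). They form an abelian group $\mathcal A_J$.

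\begin{lemma}\label{sp}
Let $T=T(\lam)$ be self-dual, with image $X$ in $\cS$. Let $J$ be good and $\kappa\ge1$. Assume:
\begin{itemize}
\item[(i)] on restriction to the Levi subalgebra, $T$ has at most $2\kappa$ non-negligible indecomposable summands other than $\one$;
\item[(ii)] $\dim T\le-2\kappa$;
\item[(iii)] apart from copies of $X$, the object $X\otimes X$ has at most $\min(3,\kappa+1)$ simple summands.
\end{itemize}
Here summands are counted with multiplicity. Then $\la X\ra\simeq\Rep(\Sp_{2\kappa},-1)$, and $X$ is the standard representation.
\end{lemma}
\proof
For a tilting module $M$, let $\Psi(M)\in\bn[\mathcal A_J]$ be the sum of the non-negligible summands of its restriction. Then $\Psi$ is additive and multiplicative.

The element $\theta$ differs from its analogue for the Levi subgroup by a central element of finite order. So $\delta(L)=(\ch L)(\theta)$ vanishes on negligible modules $T_J(\nu)$, and it is a unitary character of $\mathcal A_J$. Hence $\dim M=\delta(\Psi(M))$.

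By (i) and (ii), $\Psi(T)$ is a sum of exactly $2\kappa$ nontrivial elements, each with $\delta=-1$. Therefore every summand $M$ of $T^{\otimes n}$ satisfies
\begin{equation}\label{pure}
\dim M=(-1)^n\cdot(\text{number of terms of }\Psi(M)).
\end{equation}
So the sign of the dimension is a $\bz/2$-grading of $\la X\ra$, and $X$ is not a summand of $X\otimes X$. Change the braiding by the sign rule for this grading. All dimensions become nonnegative integers, and by Lemma \ref{sym}(c) the pairing on $X$ becomes alternating. By (D2), $\la X\ra$ becomes the representation category of a closed subgroup $F\subset\Sp(X)=\Sp_{2\kappa}$.

Each term $L=T_J(\nu)$ of $\Psi(T)$ has infinite order in $\mathcal A_J$. Otherwise $\nu\in Q$ would lie in the span of $J$, hence in $\bz J$. But $\nu$ is zero or minuscule on each component of $J$, so this would force $\nu=0$.

Now $L^n$ occurs in $\Psi(T^{\otimes n})$. By \eqref{pure}, the negligible summands of $T^{\otimes n}$ contribute nothing to $\Psi$. So $\la X\ra$ has infinitely many simple objects, and $F$ is infinite.

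We finish with Larsen's alternative \cite{katz}. The module $\bigwedge^2X$ contains $\one$, properly if $\kappa\ge2$. By (iii), $\Sym^2X=\mathfrak{sp}(X)$ is irreducible under $F$. It contains the nonzero submodule $\mathrm{Lie}(F)$, so $F=\Sp(X)$.
\qed

When we check (iii), we use that $\one$ occurs once in $X\otimes X$. We also use that $X(\nu)$ occurs at most as often as $\chi_\nu$ occurs in $(\ch T)^2$.

\subsection{Type $A_{n-1}$}

Here $m=n$. No fundamental weight lies in $Q$, so $\Lambda=\{0\}$ by Lemmas \ref{sym} and \ref{ideal}. In particular, components of type $A_{m-1}$ are allowed in a good set $J$.

\subsection{Type $D_n$}

Let $n\ge4$. Either $n=km/2$ with $k$ even, or $n-1=km/2$ with $k$ odd. In both cases $m$ is even. The value $m=2$ is covered by the first case, so we assume $m>2$ in the second. Put $\kappa=(k-2)/2$ or $\kappa=(k-1)/2$ respectively. Then $jm\le n-2$ if and only if $j\le\kappa$.

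The weights $\om_1,\om_{n-1},\om_n$ are not in $Q$. For $2\le i\le n-2$ with $m\nmid i$, Lemma \ref{levi} for $J=\{1,\dots,i-1\}$ shows that $T(\om_i)$ is a summand of $T(\om_1)\otimes T(\om_{i-1})$. So $X_i=0$ for these $i$, and
\begin{equation}\label{LambdaD}
\Lambda\subset\bn\om_m+\bn\om_{2m}+\dots+\bn\om_{\kappa m}.
\end{equation}
This proves the theorem when $\kappa=0$. Assume $\kappa\ge1$, and put $T=T(\om_m)$ and $X=X_m$.

\medskip\noindent{\bf Step 1: the sum formula.}
The coordinates of $\om_m+\rho$ are the integers $0,\dots,n$ with $g=n-m\ge2$ omitted. A nonzero term of $\Sigma(\om_m)$ is $\pm\chi_{\om_i}$, where $0\le i<m$ is even and $\om_0=0$. The coordinates of $\om_i+\rho$ omit $y=n-i$ instead. So such a term replaces two coordinates $y,x$ by $\pm g,\pm x$, in some order.

A root $\ep_s-\ep_t$ moves both coordinates strictly between their old values, so it contributes nothing. A root $\ep_s+\ep_t$ replaces $(y,x)$ by $(b-x,b-y)$. This forces $x=(y\pm g)/2$, and $b=2x$ or $b=y-x$.

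For $b=y-x$, sorting moves one coordinate past $y-g-1$ others, so the sign is $-1$. For $b=2x$ there is one more transposition, so the sign is $+1$. (Sign changes can be paired with the zero coordinate and do not matter. If $x=g$ is not a coordinate, these two terms would cancel anyway.) Let $e(b)$ be $1$ if $m\mid b$ and $0$ otherwise. The coefficient of $\chi_{\om_i}$ is then
\[e(y+g)+e(y-g)-e\bigl(\tfrac{y+g}2\bigr)-e\bigl(\tfrac{y-g}2\bigr).\]
Here $y-g=m-i$ and $y+g=2n-m-i$.

Suppose $k$ is even. Then $y+g\equiv-i\pmod m$. The coefficient is $0$ for $i>0$, and at most $2$ for $i=0$.

Suppose $k$ is odd. Then $y+g=(k-1)m+2-i$. For $i=2$ the first and third terms cancel, and for the other $i>0$ all four terms vanish. For $i=0$ the coefficient is $1$.

In both cases $\Sigma(\om_m)=b\chi_0$ with $b\le k-2\kappa$.

\medskip\noindent{\bf Step 2: the dimension.}
On the vector representation, $\theta$ has eigenvalues $\zeta^{\pm j}$ for $0\le j<n$. So $\det(1+t\theta)$ equals $(1-t^m)^k$ if $k$ is even, and $(1-t^m)^k(1-t^2)$ if $k$ is odd. Thus $\chi_{\om_m}(\theta)=-k$. By Lemma \ref{jantzen}, $\dim T\le-2\kappa$.

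\medskip\noindent{\bf Step 3: the Levi subalgebra.}
Let $J$ be the complement of $\{m,2m,\dots,\kappa m\}$. It has type $A_{m-1}^\kappa\times D_{n'}$, with $n'=m$ or $n'=m/2+1$. If $n'\ge4$, the last factor is a case with $\kappa=0$. If $n'\le3$, it is a product of copies of $A_{m-1}$. So $J$ is good, and the elements of $\mathcal A_J$ are one-dimensional modules, with weights orthogonal to $J$.

The nonzero weights of $T$ orthogonal to $J$ are
\[\pm(\ep_{(j-1)m+1}+\dots+\ep_{jm})\qquad(1\le j\le\kappa),\]
each with multiplicity one. This gives (i) of Lemma \ref{sp}.

By \eqref{LambdaD}, the summands of $X\otimes X$ other than $X$ lie among $\one$, $X(2\om_m)$ and, if $\kappa\ge2$, $X_{2m}$. The last occurs at most once, since $\bigwedge^{2m}$ occurs once in $\bigwedge^m\otimes\bigwedge^m$. This gives (iii). Hence $\la X\ra\simeq\Rep(\Sp_{2\kappa},-1)$.

\medskip\noindent{\bf Step 4: generation.}
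A simple summand of $X^{\otimes j}$ with $j\le d$ has highest weight $\sum a_i\om_{im}$ with $\sum ia_i\le d$. The number of such weights is the number of partitions of size at most $d$ with at most $\kappa$ rows. This is also the number of irreducible representations of $\Sp_{2\kappa}$ that occur in these tensor powers. So every weight on the right of \eqref{LambdaD} occurs, and $X$ generates.

\section{Exceptional Lie algebras}\label{exceptional}

\subsection{The adjoint module}\label{adjoint}

Let $\gamma$ be the highest root. It equals $\om_2,\om_1,\om_8$ in types $E_6,E_7,E_8$. The nonzero weights of $\Delta(\gamma)$ are extremal. On the zero weight space, the contravariant form is given by the quantum Cartan matrix. Up to a unit, its determinant is the characteristic polynomial of a Coxeter element evaluated at $q^2$. These polynomials are $\Phi_3\Phi_{12}$, $\Phi_2\Phi_{18}$ and $\Phi_{30}$.

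So $\Sigma(\gamma)=\chi_0$ if $\zeta$ is a root of this polynomial, and $\Sigma(\gamma)=0$ otherwise. Lemma \ref{jantzen} and \eqref{adtrace} give the following values of $d=\dim T(\gamma)$.
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{E_6}&\multicolumn{3}{c}{E_7}\\
m&12,9&6&3&18,14&6&2\\ \hline
d&0&1&-2&0&2&-6
\end{array}
\]
\[
\begin{array}{c|ccccccc}
E_8:\ m&30,24,20,12,8,4&15&10&6&5&3&2\\ \hline
d&0&1&2&4&-2&-4&-8
\end{array}
\]

In the five cases with $d<0$, we verify (i) of Lemma \ref{sp} for $T(\gamma)$, with $2\kappa=-d$. A nontrivial term of $\Psi(T(\gamma))$ has as highest weight a root outside $\bz J$. That root is $J$-dominant and orthogonal to the components of type $A_{m-1}$.

For $m=2$, take $J=\{2,3,5,7\}$, of type $4A_1$. The weights orthogonal to $J$ are spanned by $\om_1,\om_4,\om_6$ in $E_7$, and by $\om_1,\om_4,\om_6,\om_8$ in $E_8$. All inner products in these lattices are even, so their roots are pairwise orthogonal or opposite. There are at most $6$ and $8$ of them.

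The other three cases are as follows. The last column is the system of roots orthogonal to the $A_{m-1}$ components of $J$.
\[
\begin{array}{c|c|c|c|c}
\fg&m&\text{nodes omitted}&J&\text{orthogonal roots}\\ \hline
E_6&3&4&2A_2+A_1&A_2\\
E_8&3&4,7&2A_2+2A_1&2A_2\\
E_8&5&5&A_4+A_3&A_4
\end{array}
\]
Each factor $A_{m-1}$ in the last column contains one component $A_{m-2}$ of $J$. Outside that component, it has exactly two $J$-dominant roots. So there are at most $2$, $4$ and $2$ nontrivial terms, as required.

\subsection{$E_6$}

Only $\om_2$ and $\om_4$ lie in $Q$. By Lemma \ref{levi} for $J=\{2\}$, the module $T(\om_4)$ is a summand of $T(\om_2)^{\otimes2}$. So $X_2$ generates. This settles $m=12$ and $m=9$, where $X_2=0$. Since $(\om_2,\om_2)=2$, we always have $2\om_2\notin\Lambda$.

Let $m=6$. Lemma \ref{levi} for $J=\{1,3\}$ makes $T(\om_4)$ a summand of $T(\om_1)\otimes T(\om_3)$, so $X_4=0$. Hence $\Lambda=\{0,\om_2\}$. Since $\dim X_2=1$, (D1) gives $F=S_2$ and $z=1$.

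Let $m=3$. The constituents of $\fg\otimes\fg$ have highest weights $2\om_2$, $\om_4$, $\om_1+\om_6$, $\om_2$ and $0$. So the summands of $X_2\otimes X_2$ other than $X_2$ lie among $\one$ and $X_4$, each at most once. Lemma \ref{sp} gives $F=\Sp_2$.

\subsection{$E_7$}

Only $\om_1,\om_3,\om_4,\om_6$ lie in $Q$. Their heights $(\om_i,\rho)$ are $17,33,48,26$.

Suppose $m>2$. By Lemma \ref{levi} for single nodes, $T(\om_3)$, $T(\om_4)$ and $T(\om_6)$ are summands of the squares of $T(\om_1)$, $T(\om_2)$ and $T(\om_7)$ respectively. So $X_4=X_6=0$ and $X_1$ generates. This settles $m=18$ and $m=14$.

Let $m=6$. Since $(\om_1,\om_1)=2$ and $(\om_1,\om_3)=3$, we have $\Lambda\subset\{\om_1\}\cup\bn\om_3$. The weight $\om_1+\om_3$ has smaller height than $2\om_3$. So tensoring with $X_1$ preserves the sums of copies of $\one,X_1,X_3$. By (D1), $F$ is a finite group with at most three conjugacy classes. It has an irreducible character of degree $2$, so $F=S_3$ and $z=1$.

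Let $m=2$. The constituents of $\fg\otimes\fg$ have highest weights $2\om_1,\om_3,\om_6,\om_1,0$. By Lemma \ref{levi}, $T(\om_3)$ is not a summand of $T(\om_1)^{\otimes2}$. So Lemma \ref{sp} gives $\la X_1\ra\simeq\Rep(\Sp_6,-1)$, and
\[X_1\otimes X_1=\one\oplus X(2\om_1)\oplus X_6.\]
In $\Rep\Sp_6$, the object $X_6\otimes X_1$ is the sum of $X_1$ and two further simple objects of negative dimension. The only remaining weights of $\Lambda$ of height at most $43$ are $\om_3$ and $\om_1+\om_6$. So $X_3\in\la X_1\ra$. Finally, $X_4$ is a summand of $X_1\otimes X_3$, by Lemma \ref{levi} for $J=\{1,3\}$. Hence $X_1$ generates.

\subsection{$E_8$}

The inner products $(\om_i,\om_j)$ and the values $c(\om_i)$ are these.
\[
\begin{array}{c|cccccccc|c}
&\om_1&\om_2&\om_3&\om_4&\om_5&\om_6&\om_7&\om_8&c\\ \hline
\om_1&4&5&7&10&8&6&4&2&48\\
\om_2&5&8&10&15&12&9&6&3&72\\
\om_3&7&10&14&20&16&12&8&4&98\\
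\om_4&10&15&20&30&24&18&12&6&150\\
\om_5&8&12&16&24&20&15&10&5&120\\
\om_6&6&9&12&18&15&12&8&4&90\\
\om_7&4&6&8&12&10&8&6&3&60\\
\om_8&2&3&4&6&5&4&3&2&30
\end{array}
\]
We need three standard decompositions for $G$. They are multiplicity free, and we list the highest weights.
\begin{equation}\label{tensors}
\begin{array}{ll}
V_{\om_8}\otimes V_{\om_8}:&2\om_8,\ \om_7,\ \om_1,\ \om_8,\ 0\\
V_{\om_1}\otimes V_{\om_8}:&\om_1+\om_8,\ \om_2,\ \om_7,\ \om_1,\ \om_8\\
V_{\om_1}\otimes V_{\om_1}:&2\om_1,\ \om_3,\ \om_6,\ \om_1+\om_8,\ \om_2,\ 2\om_8,\ \om_7,\ \om_1,\ \om_8,\ 0.
\end{array}
\end{equation}
The symmetric square of $\fg$ consists of $2\om_8,\om_1,0$. Since $c(2\om_8)=62$, Lemma \ref{sym}(a) and \eqref{adtrace} give
\begin{equation}\label{3875}
\chi_{\om_1}(\theta)=1\quad(m=12),\qquad\chi_{\om_1}(\theta)=-5\quad(m=4).
\end{equation}

By Lemma \ref{levi}, in each row of the next table, $T(\nu)$ is a summand of $T(\lam)\otimes T(\mu)$ for all ell-reg $m$ except those listed.
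\[
\begin{array}{c|c|c|l|l}
\text{row}&\nu&\lam,\ \mu&J&\text{exceptions}\\ \hline
1&\om_7&\om_8,\om_8&\{8\}&2\\
2&\om_1&\om_8,\om_8&\{2,\dots,8\}&4,12\\
3&\om_2&\om_1,\om_8&\{1,3,\dots,8\}&2,4,8\\
4&\om_3&\om_2,\om_8&\{2,4,\dots,8\}&\text{none}\\
5&\om_4&\om_1,\om_3&\{1,3\}&3\\
6&\om_4&\om_2,\om_2&\{2\}&2\\
7&\om_6&\om_8,\om_7&\{7,8\}&3\\
8&\om_6&\om_1,\om_1&\{1,\dots,5\}&5,8\\
9&\om_5&\om_8,\om_6&\{6,7,8\}&2,4\\
10&\om_5&\om_1,\om_2&\{1,2,3,4\}&5
\end{array}
\]
Rows 4--10 show that $X_1,X_2,X_7,X_8$ together always generate $\cS$. Rows 1--3 then show that $X_8$ generates if $m\notin\{2,4,8,12\}$.

\subsubsection{The finite groups}

\noindent{\bf Cases $m=30,24,20$.} The generator $X_8$ is zero, so $F=1$.

\medskip\noindent{\bf Cases $m=15,10$.} The values of $c$ give $X_1=X_2=0$. Rows 4, 5, 8 and 10 give $X_3=X_4=X_6=X_5=0$. None of $2,3,6$ is divisible by $m$, so $\Lambda\subset\{0,\om_7,\om_8\}$ by Lemma \ref{ideal}.

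Thus $F$ is finite, with at most three conjugacy classes. The faithful module $X_8$ is self-dual and nontrivial, of dimension $1$ or $2$. So $z=1$, and $F=S_2$ or $S_3$ respectively.

\medskip\noindent{\bf Case $m=12$.} Here $X_8=0$. Rows 1, 3, 4, 5, 7 and 9 kill every $X_i$ except $X_1$. Since $(\om_1,\om_1)=4$, we get $\Lambda\subset\{0,\om_1\}$. The lower Weyl factors of $T(\om_1)$ can only be $\Delta(\om_8)$ and $\one$, of dimensions $0$ and $1$. So $\dim X_1>0$ by \eqref{3875}. Hence $F=S_2$ and $z=1$.

\medskip\noindent{\bf Case $m=6$.} We have $X_3=0$ because $c(\om_3)=98$, and then $X_4=0$ by row 5. By Lemma \ref{ideal}, the only sums of two fundamental weights that could lie in $\Lambda$ are
\[\om_7+\om_2,\quad\om_7+\om_7,\quad\om_6+\om_1,\quad\om_6+\om_6,\quad\om_5+\om_2.\]
Each has the form $\nu+\xi$, where $\nu$ is taken from row 1, 7 or 9 and $\xi$ is orthogonal to the set $J$ of that row. By Lemma \ref{levi}, $T(\nu+\xi)$ is a summand of $T(\om_8+\xi)\otimes T(\mu)$. But $\om_8+\xi\notin\Lambda$, since $(\om_8,\xi)\in\{2,3,4\}$. So none of the five sums lies in $\Lambda$, and $|\Lambda|\le7$.

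Thus $F$ is finite, with at most seven irreducible characters. The module $X=X_8$ is faithful of dimension $4$, so $z=1$. It is orthogonal by Lemma \ref{sym}(c). By \eqref{tensors}, $X\otimes X$ is a multiplicity free sum of objects among $\one,X,X_1,X_7$.

The invariant trilinear forms on $X$ therefore span at most a line, so they are symmetric or alternating. They are not alternating, because $\bigwedge^3X\simeq X\otimes\det X$ is irreducible. So $\bigwedge^2X$ contains neither $\one$ nor $X$. The complement of $\one$ in $\Sym^2X$ has dimension $9$, so it contains one of $X_1,X_7$, say $Y$. Then $y=\dim Y$ is $5$ or $9$, and $\bigwedge^2X$ is irreducible of dimension $6$.

It follows that $\varepsilon=\det X$ is nontrivial, since otherwise the Hodge star would split $\bigwedge^2X$. We have $X\otimes\varepsilon\not\simeq X$, because $\varepsilon$ does not occur in $X\otimes X$. We have $Y\otimes\varepsilon\not\simeq Y$, because $y$ is odd. So the irreducible degrees of $F$ are $1,1,4,4,6,y,y$, and $|F|=70+2y^2$.

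Since $y$ divides $|F|$, we get $y=5$ and $|F|=120$. The kernel of $\varepsilon$ has order $60$ and irreducible degrees $1,3,3,4,5$, so it is $A_5$. As $F$ has an irreducible character of degree $6$, we have $F=S_5$. Finally $X\subset\Sym^2X$, so $X$ is the reflection representation.

\subsubsection{The symplectic groups}

\noindent{\bf Cases $m=5,3$.} Here $X_8$ generates, and section \ref{adjoint} gives (i) and (ii) of Lemma \ref{sp}. We have $2\om_8\notin\Lambda$, and $\om_1\notin\Lambda$ if $m=5$. So (iii) follows from \eqref{tensors}. Hence $F=\Sp_2$ and $\Sp_4$ respectively.

\medskip\noindent{\bf Case $m=8$.} Here $X_8=0$. Rows 1, 2, 4, 5, 7 and 9 kill every $X_i$ except $X_2$. So $\Lambda\subset\bn\om_2$. Thus $X_2$ generates, and (iii) holds with $\kappa=1$.

Let $J$ be the complement of node $2$, of type $A_7$. The only nonzero weights of $T(\om_2)$ orthogonal to $J$ are $\pm\om_2$, which gives (i). The appendix shows that $\Sigma(\om_2)=0$. So $T(\om_2)=\Delta(\om_2)$, and Weyl's formula gives
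\[\dim T(\om_2)=\lim\frac{[19][20][21][25][30][31][32]}{[3][4][5][6][7][16]}=-2.\]
By Lemma \ref{sp}, $F=\Sp_2$.

\medskip\noindent{\bf Case $m=4$.} Here $X_8=0$, and rows 1, 4, 5 and 7 give $X_7=X_3=X_4=X_6=0$. The appendix shows that $\Sigma(\om_1)=\chi_0$. So $\ch T(\om_1)=\chi_{\om_1}+1$, and $\dim T(\om_1)=-4$ by \eqref{3875}.

Let $J$ be the complement of $\{2,5\}$, of type $2A_3$. The weights orthogonal to $J$ have the orthogonal basis $\om_5-\om_2,\ 2\om_2-\om_5$, and both vectors have square length $4$. So $T(\om_1)$ has exactly four nonzero weights in this lattice, each of multiplicity one.

By \eqref{tensors}, the summands of $X_1\otimes X_1$ other than $X_1$ lie among $\one$, $X_2$ and $X(2\om_1)$, each at most once. So Lemma \ref{sp} gives $\la X_1\ra\simeq\Rep(\Sp_4,-1)$. All three summands must then occur. Hence $X_2\in\la X_1\ra$, and $X_1$ generates.

\medskip\noindent{\bf Case $m=2$.} Put $X=X_8$. By row 1, $T(\om_7)$ is not a summand of $T(\om_8)^{\otimes2}$. So \eqref{tensors} and Lemma \ref{sp} give $\la X\ra\simeq\Rep(\Sp_8,-1)$, and
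\[X\otimes X=\one\oplus X_1\oplus X(2\om_8).\]
It remains to show that $X_7$ and $X_2$ lie in $\la X\ra$.

Let $Y$ be either nontrivial summand of $X\otimes X$. In $\Rep\Sp_8$, the object $Y\otimes X$ is the sum of $X$ and two further simple objects, both of negative dimension. The object $Y\otimes Y$ is the sum of $X\otimes X$ and three further simple objects, all of positive dimension. We apply this to $Y=X_1$.

By \eqref{tensors}, the two new summands of $X_1\otimes X$ have highest weights among $\om_1+\om_8$, $\om_2$ and $\om_7$. Row 3 excludes $\om_2$. So they are $X(\om_1+\om_8)$ and $X_7$.

The three new summands of $X_1\otimes X_1$ therefore have highest weights among $2\om_1$, $\om_3$, $\om_6$ and $\om_2$. Lemma \ref{levi} for $J=\{1\}$ excludes $\om_3$. So $X_2$ is one of them.

Hence $X$ generates and $F=\Sp_8$. This completes the proof of Theorem \ref{main}.

\section{Appendix: two Jantzen sums in $E_8$}

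We realize the weights of $E_8$ in $\br^9/\br(1,\dots,1)$. The positive roots are
\[\ep_i-\ep_j\ \ (i<j),\qquad\ep_i+\ep_j+\ep_k\ \ (i<j<k\le8),\qquad-(\ep_i+\ep_j+\ep_9)\ \ (i<j\le8).\]
We have $(x,\ep_i+\ep_j+\ep_k)=x_i+x_j+x_k-s$, where $s=\frac13\sum x_i$. So $x$ is singular exactly when two coordinates agree or three coordinates add up to $s$. In this model
\[
\begin{aligned}
\rho&=(8,7,6,5,4,3,2,1,-21),\\
\om_1+\rho&=(8,7,6,5,4,3,2,0,-23),\\
\om_2+\rho&=(8,7,6,5,4,3,2,1,-24).
\end{aligned}
\]

A term of $\Sigma(\lam)$ is $\chi_{\lam-n\al}$, where $(\lam+\rho,\al)=n+b$ and $m\mid b$. If it equals $\pm\chi_\mu$ with $\mu$ dominant, then comparing lengths gives
\[nb=c(\lam)-c(\mu).\]
The sign is $(-1)^N$, where $N$ is the number of positive roots that are negative on $\lam+\rho-n\al$.

In the tables, a {\it triple} names the root $\ep_i+\ep_j+\ep_k$ by the coordinates $x_i,x_j,x_k$ of $\lam+\rho$. A {\it pair} names the root $-(\ep_i+\ep_j+\ep_9)$ by $x_i,x_j$.

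\subsection{$\lam=\om_1$, $m=4$}

The dominant weights below $\om_1$ are $\om_8$ and $0$. Only $\mu=0$ has $c(\mu)\equiv48\pmod4$. So $nb=48$, with $n+b\le31$. For each root, the terms $(n,b)=(4,12)$ and $(12,4)$ cancel, since they differ by the reflection in that root. The remaining terms are these.
\[
\begin{array}{c|l|l}
(n,b)&\al&\lam+\rho-n\al\\ \hline
(2,24)&\ep_6-\ep_9&(8,7,6,5,4,1,2,0,-21),\ \ N=2:\ \ +\chi_0\\ \hline
(3,16)&\{8,0\},\{6,2\},\{5,3\}&\text{repeated coordinate}\\ \hline
(6,8)&\{8,7,3\},\{8,6,4\},\{7,6,5\}&\text{repeated coordinate}\\
&\{8,5\}&s=10=7+3+0\\
&\{7,6\}&s=10=8+2+0
\end{array}
\]
Hence $\Sigma(\om_1)=\chi_0$.

\subsection{$\lam=\om_2$, $m=8$}

The dominant weights below $\om_2$ are $\om_7,\om_1,\om_8,0$. Only $\om_1$ and $0$ have $c(\mu)\equiv72\pmod8$. So $nb$ is $24$ or $72$, with $n+b\le32$.
\[
\begin{array}{c|l|l}
(n,b)&\al&\lam+\rho-n\al\\ \hline
(1,24)&\ep_8-\ep_9&\om_1+\rho:\ \ +\chi_{\om_1}\\
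&\{2,1\}&\text{repeated coordinate}\\ \hline
(3,8)&\{8,5,2\}&(5,7,6,2,4,3,-1,1,-24),\ \ N=5:\ \ -\chi_{\om_1}\\
&\text{other triples of sum }15&\text{repeated coordinate}\\ \hline
(3,24)&\ep_6-\ep_9&(8,7,6,5,4,0,2,1,-21),\ \ N=3:\ \ -\chi_0\\ \hline
(9,8)&\{8,7,6\}&(-1,-2,-3,5,4,3,2,1,-24),\ \ N=16:\ \ +\chi_0\\
&\{8,3\}&s=13=7+5+1\\
&\{7,4\}&s=13=8+3+2\\
&\{6,5\}&s=13=8+4+1
\end{array}
\]
Hence $\Sigma(\om_2)=0$.

\end{document}
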